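\documentclass[12pt]{article}
\usepackage[margin=2.25cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Short proofs of judicious partitioning theorems\\ for graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A judicious partition of a graph or hypergraph is one that serves all of its classes well at once. Lin and Zeng recently proved that every graph with $m\ge2(k-1)(k-2)$ edges has a partition into $k$ classes, each meeting at least $2m/(2k-1)$ edges. We derive this sharp theorem from two short counting lemmas. We also simplify the proof of their theorem on hypergraphs with edges of size at most $3$, by replacing its analytic core with a correlation inequality. Condensed proofs of the other two theorems of their paper are included.
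\end{abstract}

\section{Introduction}

The Max-Cut problem measures a vertex partition by one number, the number of crossing edges. The extremal bound for bipartitions is due to Edwards \cite{Edwards73}. The \emph{judicious} partitioning problems of Bollob\'as and Scott \cite{BS2002} instead impose a requirement on every class. For example, each side of a maximum cut meets at least two thirds of the edges, and the following conjecture extends this to more classes.

\begin{conjecture}[Bollob\'as and Scott \cite{BS2000}]
If $k\ge2$, then the vertices of a graph with $m$ edges can be divided into $k$ classes so that at least $2m/(2k-1)$ edges meet each class.
\end{conjecture}

Small stars are exceptions, so $m$ has to be large enough in terms of $k$. Ma, Yen and Yu \cite{MYY2010} proved the conjecture for large graphs, and Zeng and Hou \cite{ZH2017} settled the case $k=3$. Lin and Zeng \cite{LZ} found the exact threshold for all $k\ge4$. Our main purpose is to give a short proof of their theorem. The proof also covers $k=2$ and $k=3$.

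\begin{theorem}[Lin and Zeng \cite{LZ}]\label{thm:graphs}
Let $k\ge2$, and let $G$ be a simple graph with $m\ge2(k-1)(k-2)$ edges. Then $V(G)$ has a partition into $k$ classes, each meeting at least $\lceil 2m/(2k-1)\rceil$ edges.
\end{theorem}

The coefficient is attained by $K_{2k-1}$, and for $k\ge3$ the conclusion fails for the star with $2(k-1)(k-2)-1$ edges.

The proof of Theorem~\ref{thm:graphs} is by far the longest in \cite{LZ}. For large maximum degree, it tracks a potential through a greedy procedure and a separate induction on weighted hypergraphs. For small maximum degree, it uses a second induction, whose base case needs a partial covering lemma and Theorem~\ref{thm:weighted} below. We replace all of this by two lemmas. In Lemma~\ref{lem:greedy}, each edge is shared out among its ends of small degree. The shares are fixed once and for all, and one inequality bounds the share used up by a class in both cases. In Lemma~\ref{lem:two}, the last two classes are obtained by shrinking one side of a maximum cut.

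From \cite{LZ} we keep the division by maximum degree, the greedy removal of minimal sets, and the merging of two edges of size $1$ into one of size $2$. Shrinking a class of a locally optimal partition is an older device; see \cite{BS1999,Haslegrave2014}. When there is no vertex of large degree, inequality \eqref{eq:minimal} below appears in the work of Haslegrave \cite{Haslegrave2014}.

We turn to \emph{mixed $r$-graphs}, whose edges have size at most $r$. Bollob\'as and Scott \cite{BS2002} conjectured that a simple mixed $r$-graph with $m$ edges, $m_j$ of them of size $j$, has a bipartition in which both classes meet at least $\sum_j(1-2^{-j})m_j+o(m)$ edges. The case $r=2$ was proved in \cite{MYY2010}. The case $r=3$ follows from the next theorem with $k=2$ and $p_1=p_2=1/2$.

\begin{theorem}[Lin and Zeng \cite{LZ}]\label{thm:mixed3}
Let $k\ge2$, and let $p_1,\dots,p_k$ be positive reals with sum $1$. Let $H$ be a simple mixed $3$-graph with $m$ edges, $m_j$ of them of size $j$. Then $V(H)$ has a partition $V_1\cup\dots\cup V_k$ in which each $V_i$ contains at most
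\[
 p_im_1+p_i^2m_2+p_i^3m_3+O_k(m^{6/7})
\]
edges.
\end{theorem}

As in \cite{LZ}, we colour the vertices of large degree at random and estimate the expected root of a random cubic equation. In \cite{LZ}, and similarly in \cite{LZ2}, this is done by differentiating the root twice, treating one vertex at a time, and handling degenerate equations by a limit. We instead divide the equation by the root and take expectations once (Lemma~\ref{lem:root}). The correlation inequality that makes this work is an easy case of Harris's inequality \cite{Harris1960}.

There are two further theorems in \cite{LZ}. In the first, $w_j$ is the total weight of the edges of size $j$, and $\Delta_1$ is the largest weight of an edge of size $1$ (zero if there is none).

\begin{theorem}[Lin and Zeng \cite{LZ}]\label{thm:weighted}
Let $r,k\ge2$. Every mixed $r$-graph with nonnegative edge weights has a $k$-partition in which the edges inside each class have total weight at most
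\[
 \sum_{j=2}^r\frac{w_j}{j(k-1)+1}+\frac{w_1+(k-1)\Delta_1}{k}.
\]
\end{theorem}

For $r=k=2$, both classes therefore meet weight at least $(w_1-\Delta_1)/2+2w_2/3$, as conjectured in \cite{BS2002}.

\begin{theorem}[Lin and Zeng \cite{LZ}]\label{thm:four}
Every simple $4$-uniform hypergraph with $m\ge1$ edges has a partition into four classes, each meeting at least $37m/64-O(m^{8/9})$ edges.
\end{theorem}

For large $m$ this exceeds the bound $4m/7$ conjectured by Bollob\'as and Thomason (see \cite{BS2000}). We claim no new idea for Theorems~\ref{thm:weighted} and~\ref{thm:four}. Their proofs in \cite{LZ} are already short, and Sections~\ref{sec:weighted} and~\ref{sec:four} only condense them, so that all four theorems are proved in one place. The only outside results used in this paper are the inequalities of Jensen and Chebyshev.

\section{Preliminaries}

Hypergraphs are finite and their edges are nonempty. A hypergraph is \emph{simple} if no edge is repeated; otherwise edges are counted with multiplicity. A \emph{$j$-edge} is an edge of size $j$. Classes of a partition may be empty.

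For a vertex set $X$, let $d(X)$ be the number of edges meeting $X$, let $e(X)$ be the number of edges contained in $X$, and let $e^{(2)}(X)$ be the number of $2$-edges contained in $X$. The degree of a vertex $v$ is $d(v)=d(\{v\})$. We write $e(v,X)$ for the number of $2$-edges joining $v$ to a vertex of $X$, and $e(X,Y)=\sum_{v\in X}e(v,Y)$ for disjoint $X$ and $Y$. We abbreviate $X\setminus\{u\}$ to $X-u$.

The \emph{restriction} $H|_R$ of a hypergraph $H$ to $R\subseteq V(H)$ has vertex set $R$ and one edge $e\cap R$ for each edge $e$ of $H$ that meets $R$. For $X\subseteq R$, the value of $d(X)$ is the same in $H$ and in $H|_R$.

\section{Judicious partitions of graphs}

This section contains the whole proof of Theorem~\ref{thm:graphs}. We may assume $m\ge1$. Put
\[
 M=\left\lceil\frac{2m}{2k-1}\right\rceil,\qquad N=M-1,
\]
and call a vertex set $X$ \emph{good} if $d(X)>N$. A superset of a good set is good, so it suffices to find $k$ disjoint good sets.

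\subsection{Removing good sets greedily}

Let $Q$ be the set of vertices of degree greater than $N$, and put $q=|Q|$ and $W=V(G)\setminus Q$. Let every edge meeting $W$ share one unit equally among its ends in $W$. A set $X\subseteq W$ then receives
\[
 t(X)=\sum_{v\in X}\Bigl(e(v,Q)+\frac12e(v,W)\Bigr).
\]
The function $t$ is additive, $t(W)=m-e(Q)$, and $t(X)\le d(X)$. In particular, $X$ is good whenever $t(X)>N$.

\begin{lemma}\label{lem:greedy}
Let $j\ge0$ be an integer, and put $\tau=m-e(Q)-j(N+q)$. If $\tau>N$, then $W$ can be partitioned into $j$ good sets and a set $R$ with $t(R)\ge\tau$.
\end{lemma}

\begin{proof}[\bf Proof.]
Let $S\subseteq W$ be a minimal good set. No vertex of $W$ is good on its own, so $S$ contains distinct vertices $u$ and $v$. We claim that
\begin{equation}\label{eq:minimal}
 2t(S)\le d(S-u)+d(S-v)+e(u,Q)+e(v,Q)\le2N+2q.
\end{equation}
The second inequality holds because $S$ is minimal and $G$ is simple. For the first, consider the three kinds of edge meeting $S$.
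\begin{itemize}
\item An edge inside $S$ contributes $2$ to $2t(S)$, and it meets both $S-u$ and $S-v$.
\item An edge from $S$ to $W\setminus S$ contributes $1$, and it meets at least one of $S-u$ and $S-v$.
\item An edge from $S$ to $Q$ contributes $2$. It is counted once in $d(S-u)+e(u,Q)$ and once in $d(S-v)+e(v,Q)$.
\end{itemize}
Thus every minimal good subset of $W$ has $t(S)\le N+q$.

Now remove minimal good sets from $W$ one at a time. After at most $j$ removals, the remaining set $R$ has $t(R)\ge\tau>N$, so it is still good. Hence all $j$ removals can be made.
\end{proof}

\subsection{The last two classes}

\begin{lemma}\label{lem:two}
Let $H$ be a mixed $2$-graph, possibly with repeated edges. Suppose that every degree is at most $N$ and that the sum of the degrees exceeds $3N$. Then $V(H)$ has a bipartition $A\cup B$ with $d(A)>N$ and $d(B)>N$.
\end{lemma}

\begin{proof}[\bf Proof.]
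Replacing two edges $\{u\}$ and $\{v\}$, where $u\ne v$, by one edge $uv$ preserves all degrees and does not increase $d(X)$ for any $X$. So we may assume that all $1$-edges lie at a single vertex $x$, chosen arbitrarily if there are none. Let $h$ and $\mu$ be the numbers of $1$-edges and $2$-edges. Then $h+2\mu>3N$.

Choose a bipartition $A_0\cup B_0$ that maximizes $e(A_0,B_0)$, with $x\in A_0$. At every vertex, at least half of the $2$-edges cross the cut. Hence $2e^{(2)}(B_0)\le e(A_0,B_0)\le\mu-e^{(2)}(B_0)$, and so
\[
 d(A_0)=h+\mu-e^{(2)}(B_0)\ge h+\frac{2\mu}{3}>N.
\]
Let $A$ be minimal subject to $x\in A\subseteq A_0$ and $d(A)>N$, and put $B=V(H)\setminus A$. Since $d(x)\le N$, there is a vertex $u\in A-x$, and $d(A-u)\le N$ by minimality. Every $v\in A$ satisfies
\[
 e(v,B)\ge e(v,B_0)\ge e(v,A_0)\ge e(v,A).
\]
Every $2$-edge inside $A$ has an end in $A-u$, so summing over $v\in A-u$ gives $e(A-u,B)\ge e^{(2)}(A)$. Therefore
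\[
 N\ge d(A-u)=h+e^{(2)}(A)+e(A-u,B)\ge h+2e^{(2)}(A).
\]
It follows that $2d(B)=2\mu-2e^{(2)}(A)\ge2\mu+h-N>2N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:graphs}}

\begin{proof}[\bf Proof of Theorem~\ref{thm:graphs}.]
First suppose that $q=0$. We have $m>(k-\frac12)N$, so Lemma~\ref{lem:greedy} applies with $j=k-2$ and $\tau>3N/2$. It gives $k-2$ good sets and a remaining set $R$ with
\[
 \sum_{v\in R}d(v)=2t(R)>3N.
\]
Lemma~\ref{lem:two}, applied to $G|_R$, splits $R$ into two more good sets.

Now suppose that $q\ge1$. Each vertex of $Q$ forms a good set, so we may assume $q\le k-1$. Put $a=\lfloor m/(k-1)\rfloor$. The hypothesis on $m$ gives $a\ge2(k-2)$. Hence
\[
 2m\le2(k-1)a+2(k-2)\le(2k-1)a,
\]
so $a\ge M$ and $m\ge(k-1)a\ge(k-q)M+(q-1)a$. Take $j=k-q-1$ in Lemma~\ref{lem:greedy}. Since $e(Q)\le\binom q2$,
\begin{align*}
 \tau&\ge(k-q)M+(q-1)a-\binom q2-(k-q-1)(M+q-1)\\
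 &=M+(q-1)\Bigl(a-k+1+\frac q2\Bigr)\ge M.
\end{align*}
The last step is trivial for $q=1$, and follows from $a\ge k-2$ for $q\ge2$. Thus $W$ splits into $k-q-1$ good sets and a set $R$ with $t(R)\ge M$, which is also good. Together with the $q$ vertices of $Q$, these are $k$ disjoint good sets.
\end{proof}

\section{Judicious partitions of mixed 3-graphs}

We begin with the standard treatment of the vertices of small degree, which goes back to Bollob\'as and Scott \cite{BS1997}. Given a simple mixed $r$-graph $H$ with $m\ge1$ edges, put
\begin{equation}\label{eq:U}
 \gamma=\frac{2r}{2r+1},\qquad
 U=\{v:d(v)>m^{2\gamma-1}\},\qquad
 E'=\{e\in E(H):e\not\subseteq U\}.
\end{equation}

\begin{lemma}\label{lem:round}
For every partition $U=S_1\cup\dots\cup S_k$ and every probability vector $(q_1,\dots,q_k)$, there is a partition $V(H)=V_1\cup\dots\cup V_k$ such that, for all $i$,
\begin{align}
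 e(V_i)&\le\sum_{e\in E':\ e\cap U\subseteq S_i}q_i^{|e\setminus U|}+O_{k,r}(m^\gamma),\label{eq:inside}\\
 m-d(V_i)&\le\sum_{e\in E':\ e\cap S_i=\varnothing}(1-q_i)^{|e\setminus U|}+O_{k,r}(m^\gamma).\label{eq:miss}
\end{align}
\end{lemma}

\begin{proof}[\bf Proof.]
The degrees sum to at most $rm$, so $|U|\le rm^{2-2\gamma}=rm^{\gamma/r}$. As $H$ is simple, only $O_r(m^\gamma)$ edges lie outside $E'$.

Put $S_i$ into $V_i$, and put each vertex outside $U$ into $V_i$ with probability $q_i$, independently. For each $i$, count the edges of $E'$ inside $V_i$ and the edges of $E'$ missing $V_i$. The expectations of these counts are the sums in \eqref{eq:inside} and \eqref{eq:miss}. Each count is a sum of indicators, and two indicators are independent unless their edges share a vertex outside $U$. So each count has variance at most $\sum_{v\notin U}d(v)^2\le rm^{2\gamma}$. By Chebyshev's inequality, with probability at least $1/2$, all $2k$ counts are within $2\sqrt{kr}\,m^\gamma$ of their expectations.
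\end{proof}

In the next lemma, a bar denotes expectation.

\begin{lemma}\label{lem:root}
Let $S$ be a random subset of a finite set, containing each element independently with probability $p$. Let $a=a(S)>0$ be nondecreasing under inclusion, and let $b=b_0+\sum_{u\in S}b_u$, where $b_0$ and the $b_u$ are nonnegative constants. Fix $c\ge0$ and $T>0$, and let $\rho=\rho(S)$ be the positive solution of $a\rho+b\rho^2+c\rho^3=T$. Then
\[
 \bar a\,\bar\rho+\bar b\,\bar\rho^{\,2}+c\,\bar\rho^{\,3}\ge T.
\]
\end{lemma}

\begin{proof}[\bf Proof.]
Enlarging $S$ cannot increase $\rho$. Hence
\[
 \mathbb E[b\rho]=b_0\bar\rho+\sum_u b_u\,p\,\mathbb E\rho(S\cup\{u\})\le\bar b\,\bar\rho.
\]
Let $g(x)=T/x-cx^2$, so that $g(\rho)=a+b\rho$. Since $g''(x)=2(T-cx^3)/x^3$, the function $g$ is convex on the interval $\{x>0:cx^3\le T\}$, which contains every value of $\rho$. Jensen's inequality gives
\[
 T/\bar\rho-c\,\bar\rho^{\,2}=g(\bar\rho)\le\mathbb E[a+b\rho]\le\bar a+\bar b\,\bar\rho.
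\]
Multiplying by $\bar\rho$ proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:mixed3}.]
Assume $m\ge1$, and use \eqref{eq:U} with $r=3$, so that $\gamma=6/7$. Put each vertex of $U$ into $S_i$ with probability $p_i$, independently. Define
\[
 f_i(x)=x+\sum_{e\in E':\ e\cap U\subseteq S_i}x^{|e\setminus U|},
 \qquad
 T_i=\mathbb Ef_i(p_i)=p_i+\sum_{e\in E'}p_i^{|e|}.
\]
Write $f_i(x)=ax+bx^2+cx^3$. The coefficient $a$ is at least $1$ and is nondecreasing in $S_i$. The coefficient $b$ counts the $2$-edges disjoint from $U$ and the $3$-edges that have exactly one vertex in $U$, that vertex lying in $S_i$. The coefficient $c$ counts the $3$-edges disjoint from $U$. So Lemma~\ref{lem:root} applies to the positive solution $\rho_i$ of $f_i(\rho_i)=T_i$. The increasing function $\bar ax+\bar bx^2+cx^3$ is thus at least $T_i$ at $x=\bar\rho_i$, and it equals $T_i$ at $x=p_i$. Hence $\bar\rho_i\ge p_i$.

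Summing over $i$, we see that some partition $S_1\cup\dots\cup S_k$ of $U$ has $\sum_i\rho_i\ge1$. Fix it, and choose a probability vector with $q_i\le\rho_i$ for all $i$. Then
\[
 f_i(q_i)\le T_i\le1+p_im_1+p_i^2m_2+p_i^3m_3,
\]
and the theorem follows from \eqref{eq:inside}.
\end{proof}

\section{Judicious partitions of weighted mixed hypergraphs}\label{sec:weighted}

The potential below is that of \cite{LZ}, up to its sign and an additive constant.

\begin{proof}[\bf Proof of Theorem~\ref{thm:weighted}.]
Let $w(v)$ be the weight of the edge $\{v\}$, or $0$ if there is no such edge. Put $L=(w_1+(k-1)\Delta_1)/k$, and put $c_e=w(e)/(|e|(k-1)+1)$ for each edge $e$ with $|e|\ge2$. For a partition $V_1\cup\dots\cup V_k$, write $x_i=\sum_{v\in V_i}w(v)$. Choose the partition to minimize
\[
 \Psi=\sum_{i=1}^k\ \sum_{e\subseteq V_i,\ |e|\ge2}c_e+\frac1{2kL}\sum_{i=1}^kx_i^2,
\]
where the last term is omitted if $L=0$. Fix $i$, and add up the changes in $\Psi$ over all moves of a single vertex $v\in V_i$ to another class $V_j$. The total is nonnegative.

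Consider an edge $e$ with $|e|\ge2$. If $e\subseteq V_i$, then $|e|(k-1)$ of the moves split it, so it contributes $-|e|(k-1)c_e=c_e-w(e)$. Otherwise at most one move brings it inside a class, so it contributes at most $c_e$. If $L>0$, the last term of $\Psi$ contributes
\[
 \frac1{kL}\sum_{v\in V_i}\sum_{j\ne i}w(v)\bigl(x_j-x_i+w(v)\bigr)
 \le\frac{x_i(L-x_i)}{L}\le L-x_i.
\]
If $L=0$, its contribution is $0=L-x_i$. Therefore
\[
 x_i+\sum_{e\subseteq V_i,\ |e|\ge2}w(e)\le\sum_{|e|\ge2}c_e+L,
\]
which is the required bound.
\end{proof}

\section{Judicious partitions of 4-uniform hypergraphs}\label{sec:four}

The choice of probabilities below is also taken from \cite{LZ}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:four}.]
Use \eqref{eq:U} with $r=4$, so that $\gamma=8/9$. For a partition $U=S_1\cup\dots\cup S_4$, put
\[
 s_i=\sum_{e\in E':\ e\cap S_i=\varnothing}(4/3)^{|e\cap U|}.
\]
A uniformly random partition has $\mathbb Es_i=|E'|\le m$. So we can fix a partition with $\sum_is_i\le4m$, and a probability vector with $q_i\ge s_i/(4m)$ for all $i$. For $x\in[0,1]$ and $j\in\{1,2,3,4\}$,
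\[
 x(1-x)^j\le\frac{j^j}{(j+1)^{j+1}}\le\frac{27}{256}\Bigl(\frac43\Bigr)^{4-j}.
\]
Let $Z_i$ be the sum in \eqref{eq:miss}. Applying this inequality to each of its terms, with $x=q_i$ and $j=|e\setminus U|$, gives
\[
 q_iZ_i\le\frac{27}{256}s_i\le\frac{27}{64}mq_i.
\]
Hence $Z_i\le27m/64$ if $q_i>0$. If $q_i=0$, then $s_i=0$, so the sum is empty and $Z_i=0$. The theorem now follows from \eqref{eq:miss}.
\end{proof}

\section*{Declaration on the Use of AI}

This paper, including its proofs, was written by Claude, an AI system.

\end{document}
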